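\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{{\rm Op}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\vskip .1in\noindent{\it #1 ---}}

\begin{document}

\title{Berry phase, hyperorbits, and Hall conductivity for arbitrary crossing bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Onsager rule with Berry phase for every two-dimensional tight-binding band structure near a rational flux, with no assumption of a gap, of genericity, or of symmetry. Any number of bands may cross, with any order of contact, and the orbits may intersect themselves. Only finitely many energies have to be excluded. For an added field $\delta B$ the error is $O(\delta B^{1+1/(\kappa+1)})$, where $\kappa$ is the highest order of contact. We compute the leading correction and show that this exponent is optimal. We also obtain an exact formula for the Hall conductivity of the resulting gaps in terms of the unperturbed bands.
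\end{abstract}
\maketitle

The levels of a Bloch band in a weak magnetic field are fixed by the areas of its constant energy contours. Chang and Niu \cite{CN} extended this rule to a magnetic Bloch band, at flux $p/q$ per plaquette, to which a small flux $\delta\phi>0$ is added. They found
\begin{equation}
{\cal A}=2\pi h\left(m+\frac12-\frac{\Gamma}{2\pi}\right),\qquad
\mbox{number of orbits}=\frac1{q\,\delta\phi}+\sigma_{\rm band}.
\label{CN}
\end{equation}
Here $h=2\pi q\,\delta\phi$, ${\cal A}$ is the area of a hyperorbit in a magnetic zone of area $4\pi^2$, $\Gamma$ is its Berry phase, and $\sigma_{\rm band}$ is the Hall conductivity of the band. The orbital magnetic moment adds a second phase of the same order as $\Gamma$ \cite{Wilkinson,HS,CN2}.

Both relations presuppose that the band stays apart from the others. For such a band the rule is now known to all orders in the field \cite{Roth}, and effective Hamiltonians have been constructed for isolated groups of bands \cite{FT}. Degeneracies have been treated case by case. There are rules for degenerate and nearly degenerate bands and for type-II Dirac points \cite{AG}, for two-band crossings enclosed by the orbit \cite{BFW}, and for transversal crossings of two orbits \cite{CdV,AF}. One would like a single rule that covers any band structure, including those in which several bands stick together along lines that the orbits must traverse.

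We give such a rule here, together with the corresponding count of states. Consider any lattice model with finitely many orbitals per cell and exponentially decaying hopping. At flux $p/q+\delta\phi$ it has the same spectrum as \cite{HS}
\begin{equation}
\hat H=\Op(H),\qquad H(k;h)=H_0(k)+hH_1(k)+O(h^2),
\end{equation}
acting on $L^2(\mathbb R,\mathbb C^M)$. We write $(x,\xi)=(k_2,k_1)$, and $\Op$ is Weyl quantization with $\xi\to-ih\partial_x$. The Bloch matrix $H_0$ is Hermitian, $2\pi$-periodic and real analytic, and is otherwise arbitrary. The full symbol is Hermitian, periodic in $k$ and smooth in $(k,h)$. The term $H_1$ accounts for the orbital positions and any Zeeman energy. The number of states per magnetic cell below $E$ is $N(E)=\tau(1_{\hat H<E})$, where $\tau(\Op\,a)$ is the zone average of $\tr a$. Its value at $h=0$ is $N_0(E)$.

Two standard tools will be used. The first is the Weyl calculus \cite{Zworski}, in particular
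\[
\Op(a)\Op(b)=\Op\big(ab+\tfrac{ih}2\{a,b\}\big)+O(h^2),\qquad
\{a,b\}=\partial_xa\,\partial_\xi b-\partial_\xi a\,\partial_xb .
\]
The second is the St\v{r}eda theorem \cite{Streda}. A gap persists under small changes of $h$, and in it $N=s+\sigma h/2\pi$ with locally constant integers $s$ and $\sigma$. The integer $\sigma$ is the Hall conductivity in units of the conductance quantum.

\head{Hyperorbits of crossing bands}
Call an energy $E$ {\it regular} if the following holds near every point $k_0$ at which $E$ is an eigenvalue of $H_0$. The eigenvalues that equal $E$ at $k_0$ form distinct analytic branches $\eps_a$, with analytic projectors $P_a$ and with $d\eps_a\ne0$. If there are several branches, we call $k_0$ a crossing, and we require a local coordinate $y$, vanishing at $k_0$, such that
\begin{equation}
\eps_a-\eps_b=y^{\kappa_{ab}}\times(\mbox{nonvanishing function}),\qquad dy\wedge d\eps_a\neq0 .
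\label{reg}
\end{equation}

{\it All but finitely many energies are regular.} We first diagonalize $H_0$ locally, along the lines of Ref.~\cite{KP}. Let $r$ be the largest number of distinct eigenvalues of $H_0(k)$ for real $k$, and put $\Delta=\det[\tr H_0^{i+j}]_{0\le i,j<r}$. The larger determinants of this form vanish for real $k$, hence also for nearby complex $k$. So there are never more than $r$ distinct eigenvalues. There are exactly $r$ if and only if $\Delta\ne0$. They are then holomorphic, and $\Delta=\prod_ad_a\prod_{a<b}(\eps_a-\eps_b)^2$, with $d_a$ the multiplicities.

The singular points of the reduced complex curve $\Delta=0$ are isolated. Outside a finite set $F$, every real point therefore has real analytic coordinates $(y,y')$ in which $\Delta$ is a power of $y$ times a nonvanishing function. The eigenvalues are then convergent series in a root of $y$, with coefficients holomorphic in $y'$. For real $y'$, Rellich's theorem on Hermitian families excludes fractional powers, so these are absent for all $y'$. Each difference $\eps_a-\eps_b$ divides $\Delta$ and so has the form in Eq.~(\ref{reg}). The projector $P_a=\prod_{b\ne a}(H_0-\eps_b)/(\eps_a-\eps_b)$ could have a pole only on $y=0$. It has none, since its norm is one at real points.

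Next partition the compact analytic set $\{(k,E):\det(H_0(k)-E)=0\}$ into finitely many semianalytic manifolds, compatibly with the conditions $\Delta(k)=0$ and $k\in F$ \cite{BM}. The critical values of the function $E$ on these manifolds form a bounded subanalytic subset of $\mathbb R$. This set has measure zero by Sard's theorem, so it is finite. At any other energy the Fermi set avoids $F$, each branch has $d\eps_a\neq0$, and at a crossing the restriction of $\eps_a$ to $y=0$ has nonzero derivative. This proves the claim. The excluded energies include band edges, saddle points, Dirac points and flat bands.

At a regular energy we define the hyperorbits by following each {\it analytic} branch through the crossings, with $\dot x=\partial_\xi\eps_a$ and $\dot\xi=-\partial_x\eps_a$. This gives finitely many immersed circles $C_j$ in the zone, with periods $T_j$ and degeneracies $d_j$. They vary smoothly over an interval of regular energies. An orbit is {\it closed} if it is contractible, and {\it open} otherwise. A closed orbit has a rotation index $\rho_j$ (the number of turns of its tangent) and a signed area ${\cal A}_j=\oint\xi\,dx$, with $d{\cal A}_j/dE=T_j$.

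\head{Quantization of hyperorbits}
Let the columns of $u_a$ be a smooth orthonormal frame for $P_a$, and define
\begin{align}
B_{ab}&=-\tfrac i2\,u_a^\dagger\{u_b,\eps_a+\eps_b\}+W_{ab},\label{B}\\
W_{ab}&=u_a^\dagger H_1u_b+\tfrac i2\big[\partial_xu_a^\dagger(\eps_b-H_0)\partial_\xi u_b-\partial_\xi u_a^\dagger(\eps_b-H_0)\partial_xu_b\big].\nonumber
\end{align}
No energy denominators appear. At a crossing $B_{ab}^\dagger=B_{ba}$. The diagonal block $B_{aa}=-iu_a^\dagger\dot u_a+W_{aa}$ consists of the Berry connection and the magnetic moment energy \cite{Wilkinson,LF}.

On a closed orbit take a periodic frame, and let $e^{i\gamma_{j\nu}}$, $\nu=1,\dots,d_j$, be the eigenvalues of the time ordered exponential of $-i\oint B_{aa}dt$. We choose the $\gamma_{j\nu}(E)$ to be Lipschitz functions. The {\it levels} are the solutions of
\begin{equation}
\Phi_{j\nu}(E)\equiv\frac{{\cal A}_j(E)}h+\gamma_{j\nu}(E)-\pi\rho_j\in2\pi\mathbb Z .
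\label{rule}
\end{equation}

Fix a compact interval $I$ of regular energies. Let $\kappa$ be the largest $\kappa_{ab}$ that occurs at energies in $I$, with $\kappa=0$ if there is no crossing, and put
\[
\theta=1/(\kappa+1).
\]
We prove that, for some constant $C$ and all sufficiently small $h$, rational flux or not, the following statements hold.

(a) If all orbits are closed, every point of the spectrum in $I$ is within $Ch^{1+\theta}$ of a level, and every level in $I$ is within $Ch^{1+\theta}$ of the spectrum. If some orbit is open, every point of $I$ is within $Ch^{1+\theta}$ of the spectrum.

(b) Suppose that all orbits are closed and that $E\in I$ is farther than $Ch^{1+\theta}$ from all levels. Then the integers of the gap at $E$ are given {\it exactly} by
\begin{align}
s&=N_0(E)-\sum_j\frac{d_j{\cal A}_j}{4\pi^2},\label{s}\\
\sigma&=\frac1{2\pi}\int\Omega_F\,d^2k+\frac1{2\pi}\sum_j\left(\frac{d_j{\cal A}_j}h-\oint_{C_j}\tr W_{aa}\,dt\right)+\sum_{j,\nu}{\rm saw}(\Phi_{j\nu}).\label{sigma}
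\end{align}
Here $\Omega_F=-i\,\tr P_F\{P_F,P_F\}$ is the Berry curvature of the projector $P_F(k)$ on the eigenvalues of $H_0(k)$ below $E$, taken off the Fermi curve. The sawtooth is ${\rm saw}(\Phi)=\frac12+\lfloor\Phi/2\pi\rfloor-\Phi/2\pi$.

(c) For $\kappa\ge1$, the splitting of an isolated cluster of levels is given up to $O(h^{1+3\theta/2})$ by the explicit coupling in Eq.~(\ref{V}) below. For every $\kappa\geq1$ there is a finite range two-band model for which the exponent $1+\theta$ is attained.

\head{Reduction to the orbits}
All three statements follow from a comparison of $Q=(\hat H-E)/h$ with a first order operator on the orbits. The form of the comparison is modeled on quasi-unitary equivalence \cite{Post}. By compactness it suffices to treat $E$ near a fixed $E_0\in I$. We rotate the axes, which is a unitary operation, so that no orbit has a vertical tangent ($\dot x=0$) at a crossing and the curvature is nonzero at all vertical tangents. Sard's theorem allows this.

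Let $\Lambda$ be the disjoint union of all lifts of the orbits to the plane. On an arc $\xi=c_a(x)$, put $S_a'=c_a$ and $v_a=|\dot x|^{1/2}$. An amplitude $w(t)\in\mathbb C^{d_a}$ stands for the WKB wave $e^{iS_a/h}v_a^{-1}u_aw$. Near a vertical tangent we do the same after a Fourier transformation. Amplitudes on overlapping arcs are identified when their waves agree, to leading order of stationary phase if the representations differ. Each transition is thus a change of frame times a constant phase, and
\[
D=-i\frac d{dt}+B_{aa}
\]
is a well defined self-adjoint operator on $L^2(\Lambda,dt)$.

Each vertical tangent contributes $e^{\mp i\pi/2}$, according to the sense in which the tangent turns. One circuit of a closed orbit therefore multiplies the WKB factor by $(-1)^{\rho_j}e^{i{\cal A}_j/h}$. On each lift of that orbit the eigenvalues of $D$ are
\begin{equation}
\lambda=[2\pi m-\Phi_{j\nu}(E)]/T_j,\qquad m\in\mathbb Z.
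\label{specD}
\end{equation}
Since $\Phi_{j\nu}'=T_j/h+O(1)$, those in a bounded range equal $(E_*-E)/h+O(h)$, with $E_*$ a level. On a lift of an open orbit the spectrum of $D$ is $\mathbb R$.

At a crossing with abscissa $x_0$, Eq.~(\ref{reg}) gives $c_b-c_a=\beta_{ab}(x-x_0)^{\kappa_{ab}}+\cdots$ with $\beta_{ab}\neq0$. Define the Hermitian form
\begin{equation}
V(w,w')=\sum_{\rm crossings}\sum_{a\ne b}
\frac{w_a^\dagger B_{ab}w'_b}{v_av_b}\,e^{i(S_b-S_a)/h}
\int_{-\infty}^\infty\exp\left[\frac{i\beta_{ab}z^{\kappa_{ab}+1}}{(\kappa_{ab}+1)h}\right]dz ,
\label{V}
\end{equation}
where the factors before the integral are evaluated at the crossing. Put $\|w\|_1=\|w\|+\|Dw\|$, which is an $H^1$ norm, and $\|\psi\|_Q=\|\psi\|+\|Q\psi\|$. The Sobolev inequality gives
\begin{equation}
|V(w,w')|\le Ch^\theta\big(\|w\|\,\|w\|_1\|w'\|\,\|w'\|_1\big)^{1/2}.
\label{Vbound}
\end{equation}

Phase space translations by reciprocal lattice vectors commute with $Q$. They map WKB waves to WKB waves, so they also act on $L^2(\Lambda)$, where they commute with $D$ and $V$. We shall construct a uniformly bounded map $J:L^2(\mathbb R,\mathbb C^M)\to L^2(\Lambda)$ that intertwines them and satisfies $\|J\psi\|_1\le C\|\psi\|_Q$, together with
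\begin{gather}
\langle w,JQ\psi\rangle=\langle Dw,J\psi\rangle+V(w,J\psi)+O(h+h^{3\theta/2})\|w\|_1\|\psi\|_Q,\label{P2}\\
\|\psi\|\le C\|J\psi\|+Ch^{1/2}\|\psi\|_Q,\qquad
\|w\|\le C\|J^\dagger w\|+Ch^{1/2}\|w\|_1 .\label{P3}
\end{gather}

Cover the Fermi set by a periodic, locally finite family of small discs, labeled by $\alpha$. A disc contains either one arc or the arcs through one crossing, and the remaining eigenvalues stay away from $E$ in it. Take a periodic partition $\sum\chi_\alpha=1$ near the Fermi set, with only one $\chi_\alpha$ nonzero near each crossing. Discs around vertical tangents are treated in the Fourier representation. For $f$ supported in disc $\alpha$, set
\begin{equation}
J_{\alpha a}[f]\psi=v_ae^{-iS_a/h}\Op(fu_a^\dagger)\psi,\qquad
J=\sum_{\alpha,a}J_{\alpha a}[\chi_\alpha].
\end{equation}
The first expression is an amplitude on arc $a$. We cut it off in $x$ just beyond the disc, which changes it by $O(h^\infty)$.

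In the next three steps, errors are in units of $\|\psi\|_Q$ and in the $L^2$ norm unless stated otherwise. Each local error is bounded by norms $\|\Op(g)\psi\|$ and $\|\Op(g)Q\psi\|$, with $g$ in a bounded set of Schwartz symbols centered on the disc. The sum of $\Op(g)^\dagger\Op(g)$ over all translates of $g$ is a bounded operator. The squares of the local errors can therefore be summed over the discs.

{\it (i) Restriction to the arcs.} Suppose that a matrix symbol $g$, supported in a disc, satisfies $gu_a=0$ on arc $a$ for every $a$. Then $gP_a/(\eps_a-E)$ is smooth, so $g=g'(H_0-E)$ with $g'$ smooth. Hence $\Op(g)\psi=O(h)$. For a general $g$, supported where $f=1$, apply this to $g-\sum_a(gu_a)|_a\,fu_a^\dagger$, where $|_a$ means evaluation at $(x,c_a(x))$. We obtain
\begin{equation}
\Op(g)\psi=\sum_a(gu_a)|_a\,e^{iS_a/h}v_a^{-1}J_{\alpha a}[f]\psi+O(h).
\label{R}
\end{equation}
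The choice $g=(\xi-c_a)fu_a^\dagger$ gives
\begin{equation}
L_a\Op(fu_a^\dagger)\psi=O(h),\qquad L_a=-ih\partial_x-c_a(x).
\label{L}
\end{equation}
Thus all the local amplitudes are bounded in $H^1$, and so is $J\psi$.

{\it (ii) Matching of the discs.} We claim that
\begin{equation}
\sum_aJ_{\alpha a}[f]\psi=f|_\Lambda\,J\psi+O(h)\quad\mbox{in }H^{-1}.
\label{C}
\end{equation}
By step (i), $f|_\Lambda J\psi=\sum_{\beta,a}J_{\beta a}[f\chi_\beta]\psi+O(h)$. It therefore suffices to compare the amplitudes that two discs assign to one cutoff supported in their overlap. If the representations are the same, step (i) does this.

Otherwise, after a change of frame and a cutoff to the common arc, the two amplitudes are related by the Fourier transformation conjugated with the WKB factors. Call this operator ${\cal T}$, and let $\zeta(x)$ be a cutoff. Multiplication by $e^{i\omega x}$ shifts a Fourier transform by $h\omega$. Stationary phase at $\omega=0$, followed by Taylor expansion in this shift, gives
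\[
({\cal T}-1)(\zeta e^{i\omega x})=e^{i\omega x}m(x,\omega),\qquad
\partial_x^{\,l}m=O\big(h(1+\omega^2)\big)\quad\mbox{for }|\omega|\le h^{-1/2}.
\]
Expanding $m$ in Fourier modes in $x$ shows that these frequencies contribute $O(h)\|w\|_{H^2}$ to $\|({\cal T}-1)w\|$. The higher frequencies do too, because ${\cal T}$ is bounded. So ${\cal T}-1$ is $O(h)$ from $H^2$ to $L^2$. The adjoint of ${\cal T}$ is the reverse transition and obeys the same estimate. By duality and interpolation, ${\cal T}-1$ is $O(h)$ from $H^1$ to $H^{-1}$, which proves Eq.~(\ref{C}). Since the amplitudes are bounded in $H^1$, Eq.~(\ref{C}) also holds in $L^2$ with error $O(h^{1/2})$.

{\it (iii) Transport.} Write $\chi=\chi_\alpha$, and extend $\eps_a$ smoothly beyond the disc. The product rule gives
\begin{align}
\Op(\chi u_a^\dagger)Q&=h^{-1}\Op(\eps_a-E)\Op(\chi u_a^\dagger)+\Op(R_a)+O(h),\label{T}\\
R_a&=\chi u_a^\dagger H_1+\tfrac i2\{\chi u_a^\dagger,H_0+\eps_a\}.\nonumber
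\end{align}
From $(\partial H_0)u_b=(\partial\eps_b)u_b+(\eps_b-H_0)\partial u_b$ we find $R_au_a=\chi B_{aa}+i\dot\chi$ on arc $a$, and $R_au_b=B_{ab}$ at a crossing. Apply Eq.~(\ref{T}) to $\psi$, multiply by $v_ae^{-iS_a/h}$, and pair with $w$.

For the first term, write $\eps_a-E=\dot x(x)(\xi-c_a)+g(x,\xi)(\xi-c_a)^2$ near the disc. Its quantization there is
\[
\tfrac12(\dot xL_a+L_a\dot x)+L_a\Op(g)L_a+O(h^2).
\]
The first part yields $-i\frac d{dt}J_{\alpha a}[\chi]\psi$. In the second, one factor $L_a$ gives $O(h)$ by Eq.~(\ref{L}), and the other gives $O(h)\|w\|_1$ when moved onto the test function. After division by $h$, its contribution is $O(h)\|w\|_1$.

To $\Op(R_a)\psi$ we apply Eq.~(\ref{R}). By Eq.~(\ref{C}), the diagonal term is $B_{aa}J_{\alpha a}[\chi]\psi+i\dot\chi J\psi+O(h)$ in $H^{-1}$. Since $\sum_\alpha\dot\chi_\alpha=0$, the terms found so far add up to $\langle Dw,J\psi\rangle$.

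The terms with $b\ne a$ are integrals $\int F e^{i(S_b-S_a)/h}dx$, where
\[
F=(v_av_b)^{-1}w_a^\dagger(R_au_b)|_b\,J_{\alpha b}[f]\psi,\qquad \|F\|_{H^1}\le C\|w\|_1\|\psi\|_Q .
\]
Split $F$ into $F(x_0)$ times a smooth cutoff and a remainder that vanishes at $x_0$. Degenerate stationary phase turns the first piece into the term of Eq.~(\ref{V}), with error $O(h^{2\theta})$. Here $J_{\alpha b}[f]\psi$ may be replaced by $J\psi$. Indeed, near the crossing they differ by $O(h)$ in $L^2$ and are bounded in $H^1$, so they differ by $O(h^{1/2})$ pointwise.

In the remainder we integrate by parts on each side of $x_0$, using the primitive of $e^{i(S_b-S_a)/h}$ that vanishes at the outer end of the interval. There are no boundary terms. By van der Corput's lemma, the primitive is bounded by $C\min(h^\theta,h|x-x_0|^{-\kappa})$, whose $L^2$ norm is $O(h^{3\theta/2})$. This proves Eq.~(\ref{P2}).

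{\it (iv) Completeness.} The symbol $1-\sum\chi_\alpha$ is divisible by $H_0-E$, so $\psi=\sum\Op(\chi_\alpha)\psi+O(h)\|\psi\|_Q$. By Eqs.~(\ref{R}) and (\ref{C}), each term is bounded by the norm of $J\psi$ on the arcs of its disc, up to a local error of order $h^{1/2}$. The terms are almost orthogonal, and the first half of Eq.~(\ref{P3}) follows.

Conversely, given $w$, choose $f_\alpha$ supported in disc $\alpha$ and equal to one near the support of $\chi_\alpha$. Put
\[
\psi=\sum_{\alpha,a}\Op(f_\alpha u_a)\big(e^{iS_a/h}v_a^{-1}\chi_\alpha|_a\,w\big).
\]
Then $\|\psi\|\le C\|w\|$. Also $\|\psi\|_Q\le C\|w\|_1$, because $(H_0-E)u_a$ is divisible by $\xi-c_a$. Since $u_b^\dagger u_a=\delta_{ab}$, the amplitude of each summand, computed in its own disc, is $\chi_\alpha w+O(h)\|w\|_1$. Applying Eq.~(\ref{C}) to each of the finitely many periodic families of discs, we get $J\psi=w+O(h^{1/2})\|w\|_1$. Hence
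\[
\|w\|^2\le C\|J^\dagger w\|\,\|w\|+Ch^{1/2}\|w\|_1\|w\|,
\]
which is the second half of Eq.~(\ref{P3}).

\head{The levels and their number}
Let $K=[\lambda-l,\lambda+l]\subset[-1,1]$, let $K'$ be its $\eta$-neighborhood with $\eta\le1$, and put $X=[1-1_{K'}(D)]\,J\,1_K(Q)$. By Eqs.~(\ref{Vbound}) and (\ref{P2}), the operator $(D-i)^{-1}(DJ-JQ)1_K(Q)$ is $O(h^\theta)$. Now $|D-\lambda|\ge l+\eta$ on the range of $X$, while $|Q-\lambda|\le l$ on the range of $1_K(Q)$. As in the Davis--Kahan argument \cite{DK}, we get $(l+\eta)\|X\|\le l\|X\|+Ch^\theta$, that is,
\begin{equation}
\|X\|\le Ch^\theta/\eta .
\label{X}
\end{equation}

Take $\eta$ to be a large multiple of $h^\theta$. By Eq.~(\ref{P3}), $1_{K'}(D)J$ is then bounded below on the range of $1_K(Q)$, uniformly in $h$. In the same way, $1_{K'}(Q)J^\dagger$ is bounded below on the range of $1_K(D)$. Thus, if either operator has spectrum inside $K$, the other has spectrum in $K'$. With $K=[-h^\theta,h^\theta]$ and Eq.~(\ref{specD}), this proves (a).

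Now let all orbits be closed, and call an energy {\it admissible} if it satisfies the hypothesis of (b), with $C$ large. Take admissible energies $E<E'\le E+h$ with $n$ levels between them, counted with multiplicity, and let $K=[0,(E'-E)/h]$. Neither $Q$ nor $D$ has spectrum within $\eta$ of the ends of $K$. With $P=1_K(Q)$, the two lower bounds show that $1_K(D)JP$ is an isomorphism between the two spectral subspaces. The unitary factor in its polar decomposition intertwines the translations. So the range of $P$ has an orthonormal basis made of all translates of $n$ vectors $\psi_i$.

Take a smooth compactly supported symbol $g$ whose reciprocal lattice translates sum to one. Evaluating the trace in this basis, we find
\begin{equation}
N(E')-N(E)=\tau(P)=\frac h{2\pi}{\rm Tr}\,[\Op(g)P]=\frac h{2\pi}\sum_{i=1}^n\|\psi_i\|^2=\frac{nh}{2\pi}.
\label{count}
\end{equation}
Each level therefore holds exactly $q\,\delta\phi$ states per magnetic cell.

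\head{The Hall conductivity}
Every subinterval of $I$ of length $h/2$ contains admissible energies. By Eq.~(\ref{count}), the quantity $N(E)-(h/2\pi)\sum\lfloor\Phi_{j\nu}/2\pi\rfloor$ is the same for all of them. An admissible energy stays admissible under small changes of $h$. By the St\v{r}eda theorem, this quantity is then locally affine in $h$, hence affine for all small $h$. We conclude that
\begin{equation}
N(E)=s+\frac{\sigma h}{2\pi},\qquad \sigma=\sigma_0+\sum_{j,\nu}\lfloor\Phi_{j\nu}(E)/2\pi\rfloor ,
\label{stair}
\end{equation}
with integers $s$ and $\sigma_0$ that depend on neither $h$ nor $E$.

To identify them, let $f$ be a smooth step from one to zero, with $f'$ supported inside $I$. We compute $\tau(f(\hat H))=-\int f'N\,dE$ in two ways.

With $G=(H_0-z)^{-1}$, the term of order $h$ in the symbol of the resolvent is $-GH_1G-\frac i2\{G,H_0\}G$. Off the null set $\Delta=0$, its trace is
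\[
-\sum_a\frac{\tr P_aH_1}{(\eps_a-z)^2}+\sum_{a\ne b}\frac{Y_{ab}}{(\eps_a-z)^2(\eps_b-z)},
\]
where the sums run over all distinct eigenvalues, and
\[
Y_{ab}=-Y_{ba}=\tfrac i2\tr(P_a\,\partial_xH_0\,P_b\,\partial_\xi H_0-P_a\,\partial_\xi H_0\,P_b\,\partial_xH_0).
\]
By partial fractions, the functional calculus \cite{Zworski} converts this into $\sum_a[f(\eps_a)\Omega_a+f'(\eps_a)\tr W_{aa}]$. Here we have used $u_b^\dagger(\partial H_0)u_a=(\eps_a-\eps_b)u_b^\dagger\partial u_a$ to identify
\[
\Omega_a\equiv-i\,\tr\{u_a^\dagger,u_a\}=-\sum_{b\ne a}\frac{2Y_{ab}}{(\eps_a-\eps_b)^2},\qquad
\tr W_{aa}=\tr P_aH_1+\sum_{b\neq a}\frac{Y_{ab}}{\eps_a-\eps_b}.
\]
The sum of $\Omega_a$ over $\eps_a<E$ is $\Omega_F$. It is bounded for $E\in I$, because locally $P_F$ is one of finitely many analytic projectors. Singular points among the occupied bands thus cause no difficulty. Using $d^2k=dE\,dt$ along the orbits, we obtain
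\begin{equation}
\tau(f(\hat H))=-\int f'(E)\bigg[N_0+\frac h{4\pi^2}\bigg(\int\Omega_F\,d^2k-\sum_j\oint_{C_j}\tr W_{aa}\,dt\bigg)\bigg]dE+O(h^2).
\label{smooth}
\end{equation}

On the other hand, Eq.~(\ref{stair}) holds outside a set of energies of measure $O(h^\theta)$. On that set it is in error by $O(h)$, since $N$ is monotone. Write $\lfloor\Phi/2\pi\rfloor=\Phi/2\pi-\frac12+{\rm saw}(\Phi)$. The integral of the sawtooth against $f'$ tends to zero, because $\Phi'=T/h+O(1)$. We can therefore compare with Eq.~(\ref{smooth}) through order $h$, for arbitrary $f$. Order zero gives Eq.~(\ref{s}), and order $h$ gives
\[
2\pi\sigma_0+\sum_{j,\nu}(\gamma_{j\nu}-\pi\rho_j-\pi)=\int\Omega_F\,d^2k-\sum_j\oint_{C_j}\tr W_{aa}\,dt .
\]
Substitution in Eq.~(\ref{stair}) yields Eq.~(\ref{sigma}) and completes the proof of (b).

The curvature term and the drift term $d_j{\cal A}_j/h$ in Eq.~(\ref{sigma}) appear separately in Ref.~\cite{CN}. Once the moment and the sawtooth are added, their sum is an integer, with no remainder. For a single isolated band, this is the link between levels and magnetic response found in Ref.~\cite{Roth}.

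If $E$ lies in a gap of $H_0$, only the curvature term survives. Subtracting the values of $N$ in the two gaps around a band, and dividing by $h/2\pi$, returns the count in Eq.~(\ref{CN}). That count is undefined for bands that touch, as noted in Ref.~\cite{CN}. Equations (\ref{s}) and (\ref{sigma}) need no Chern numbers of individual bands. Applied at two admissible energies with closed orbits, they give the exact number of states in between, whatever singular points or flat bands lie there.

\head{Splitting of the levels}
We now make (c) precise. Let $\kappa\ge1$ and let all orbits be closed. Suppose that $D$ has no eigenvalue with $c_1h^\theta<|\lambda|<c$, for fixed $c_1$ and $0<c\le1$. Let $\Pi$ be its spectral projector for $|\lambda|\le c_1h^\theta$. Then the spectrum of $\hat H$ within $ch/2$ of $E$ is at Hausdorff distance $O(h^{1+3\theta/2})$ from the spectrum of
\begin{equation}
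E+h\,\Pi(D+V)\Pi\quad\mbox{on the range of }\Pi .
\label{eff}
\end{equation}

To prove this, let $P=1_{[-c/2,c/2]}(Q)$. As above, $Z=\Pi JP$ is an isomorphism between the two ranges, with uniformly bounded inverse. By Eq.~(\ref{X}) with $\eta=c/4$, the map $(1-\Pi)JP$ is $O(h^\theta)$ into $L^2$. It is also bounded into $H^1$. By Eq.~(\ref{Vbound}), it contributes only $O(h^{3\theta/2})$ to $V$. Equation (\ref{P2}) then reads
\[
ZQ=\Pi(D+V)\Pi\,Z+O(h^{3\theta/2}).
\]
Both $Q$ and $\Pi(D+V)\Pi$ are self-adjoint, and $Z$ and $Z^{-1}$ carry approximate eigenvectors of one to approximate eigenvectors of the other. The claim follows.

For a single level whose orbit meets its own translates, Eq.~(\ref{eff}) is a finite range hopping operator of Harper type on the reciprocal lattice, at flux $1/(q\,\delta\phi)$. It describes the next generation of the Hofstadter spectrum. Its hopping amplitudes carry a power of $\delta\phi$, whereas tunneling between separate orbits is exponentially small.

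It remains to show that the exponent is attained. With Pauli matrices $\sigma_1,\sigma_3$ and a small fixed $\mu>0$, take
\begin{equation}
H=H_0=-2\cos x-2\cos\xi+\mu\sin^\kappa\!x\,(\sigma_3\cos x+\sigma_1\sin x),\qquad E=-2 .
\end{equation}
The branches are $\eps_\pm=-2\cos x-2\cos\xi\pm\mu\sin^\kappa x$, with $u_+=(\cos\frac x2,\sin\frac x2)$ and $u_-=(-\sin\frac x2,\cos\frac x2)$. The orbits are two ovals that meet only at $(0,\pm\pi/2)$, with contact of order $\kappa$, and $E$ is regular. Equation (\ref{B}) gives $B_{++}=B_{--}=0$ and $B_{+-}=i\sin\xi$.

Let $\delta{\cal A}>0$ be the difference between the areas of the halves $x>0$ of the two ovals. It is continuous in $\mu$ and tends to zero with $\mu$. For odd $\kappa$ we have ${\cal A}_-={\cal A}_+$, and for even $\kappa$ we have ${\cal A}_-={\cal A}_++2\,\delta{\cal A}$. When both ${\cal A}_\pm/h$ are odd multiples of $\pi$, $E$ is a double level. The operator $\Pi V\Pi$ then consists of $2\times2$ blocks with eigenvalues
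\[
\pm h^\theta\,\big|z_1+z_2e^{i\,\delta{\cal A}/h}\big| .
\]
The nonzero constants $z_1$ and $z_2$ come from the two crossings. For even $\kappa$, the integral in Eq.~(\ref{V}) is the same at both crossings while $B_{+-}$ changes sign, so $z_2=-z_1$.

Put $h={\cal A}_+/(n\pi)$ with $n$ odd. For odd $\kappa$, choose $\mu$ so that $\delta{\cal A}/{\cal A}_+$ is irrational. The modulus above then stays away from zero along a subsequence of $n$. For even $\kappa$, choose $\mu$ so that ${\cal A}_+/\delta{\cal A}$ is an odd integer, and let $n$ run over its odd multiples. Then both areas are quantized and $e^{i\,\delta{\cal A}/h}=-1$.

In either case, Eq.~(\ref{eff}) shows that the spectrum nearest to the level lies at a distance of exact order $h^{1+\theta}$. This completes the proof of (c). In particular, the expansion of the levels in integer powers of the field \cite{Roth} does not extend to orbits through crossings. A splitting of order $h^{3/2}$ was found earlier for two coupled Schr\"odinger operators \cite{AF}, and the transition amplitude $h^{1/(\kappa+1)}$ is known from resonance problems for such pairs \cite{AFH}. Statement (a) shows that, at regular energies, no analytic band structure produces a larger effect.

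Our constants depend on $H$ and on $I$. They are not claimed to be uniform in $p/q$, near the excluded energies, or when a small gap is opened at a crossing. The last case leads to the regime of magnetic breakdown \cite{AG,CdV}.

In summary, the quantization of hyperorbits requires no separation between bands. Outside finitely many energies, the orbits follow analytic branches through all crossings, and their areas, Berry phases, moments and rotation indices locate the spectrum with an optimal error. When the orbits are closed, the same data and the curvature of the Fermi sea determine the Hall conductivity exactly.

\end{document}
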